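\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Mtil}{\widetilde{M}}
\newcommand{\Ptil}{\widetilde{P}}

\begin{document}
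\begin{center}
{\LARGE\bf A short proof of the existence of II$_1$ factors \vspace{2mm}\\ with only trivial finite index subfactors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Vaes proved in 2006 that some II$_1$ factors $M$ have no bifinite bimodules besides the multiples of $L^2(M)$. All their finite index subfactors are therefore of the form $1 \ot P \subset \M_n(\C) \ot P$. We give a short proof, for one of the twisted Bernoulli crossed products that he exhibited later. Beyond the basic theory of tracial von Neumann algebras, we only quote the relative property (T) of $\Z^2 < \Z^2 \rtimes \SL(2,\Z)$ and the Haagerup property of $\SL(2,\Q)$. The new step attaches to a bimodule a matrix of commuting projections and finds a central vector among their joint eigenvectors.
\end{abstract}

\section*{Introduction}

For every $n$, a II$_1$ factor $M$ can be written as $\M_n(\C) \ot P$. The finite index subfactors $1 \ot P$ arising in this way are called \emph{trivial}. Likewise, the direct sums $L^2(M)^{\oplus n}$ are the trivial examples of \emph{bifinite} $M$-$M$-bimodules, that is, of bimodules whose left and right dimensions are both finite. Vaes showed in \cite[Theorem 1.1]{V1} that there are II$_1$ factors with no other bifinite bimodules, and hence no other finite index subfactors. We give a short and self-contained proof of this theorem.

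Automorphisms of $M$, and isomorphisms of $M$ with its amplifications, define bifinite bimodules. So the theorem contains two earlier existence results: that of a II$_1$ factor with trivial fundamental group, due to Popa \cite{P2}, and that of a II$_1$ factor with trivial outer automorphism group, due to Ioana, Peterson and Popa \cite{IPP} and made explicit by Popa and Vaes \cite{PV1}.

Several proofs are known. The original one combines the results of \cite{IPP} on amalgamated free products with a Baire category argument that puts two countable fusion algebras in free position. In \cite{V2}, Vaes obtained explicit examples by computing all bifinite bimodules of a large family of generalized Bernoulli crossed products. He shows that these bimodules preserve the Cartan subalgebra, applies Popa's cocycle superrigidity theorem \cite{P3} and determines the commensurations of the actions. The stronger property that all embeddings $M \to M^t$ are trivial was achieved by Deprez \cite{D}, by Popa and Vaes \cite[Theorem D]{PV2} through a study of heights of unitaries in group von Neumann algebras, and recently by Fern\'andez Quero, Ioana and Tan \cite{FIT}, using \cite{IPP} and an extension of Popa's theorem on coarse hyperfinite subfactors. All these articles contain further results that we do not recover.

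The factor studied here is taken from \cite[Corollary 2.7]{V2}. It is generated by independent two-valued random variables $v_i$, indexed by the points of the plane $\Q^2$, and by a twisted group von Neumann algebra $N$ of the affine group $\Gamma = \Q^2 \rtimes \SL(2,\Q)$. Given a bifinite bimodule $H$, we first find a subspace $K \subset H$ that sits in $H$ as $L^2(N)$ sits in $L^2(M)$. The ideas for this half are not new. We play property (T) against the Haagerup property as in \cite{CJ,P2}, and we use Popa's malleability argument and his control of relative commutants from \cite{P1}, which were adapted to generalized Bernoulli actions in \cite{PV1,V2}. For our one example, complete proofs are short and we include them.

The main simplification lies in the second half. Compress the operator $\xi \mapsto v_i \xi v_j$ to $K$ and call the result $C_{ij}$. As in \cite{PV1,V2}, it matters that the stabilizer of one point is much larger than the stabilizer of two points. Here this gives
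$$v_i \xi = \sum_j (C_{ij}\xi) v_j \quad\text{for all}\;\; \xi \in K \; .$$
The quadratic equation satisfied by $v_i$ then says that the $C_{ij}$ are projections, and the relation $v_i v_k = v_k v_i$ forces them to commute. A dimension count provides a joint eigenvector, which is central after multiplication by a group element. So we need no Cartan subalgebras, cocycle superrigidity, heights or generic choices, and no result of \cite{IPP,V1,V2}.

Matrices of projections whose rows and columns sum to $1$ are the magic unitaries of Wang's quantum permutation groups \cite{W}; see \cite{GS} for infinite ones. Proving that two entries $p,q$ commute by checking $qp = pqp$ is a familiar device in that subject, see e.g.\ \cite{S}.

\section*{Notations and preliminaries}

Von Neumann algebras have separable predual, subalgebras are unital and submodules are closed. Scalar products are linear in the first variable. For a tracial von Neumann algebra $(P,\tau)$, we put $P^n = \M_n(\C) \ot P$ and also write $\tau$ for the non-normalized trace on $P^n$. Maps on $P$, such as the conditional expectation $E_B$ onto a subalgebra $B$, act on matrices entry by entry.

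Let $H$ be a right $P$-module. A family $(\xi_s)$ in $H$ is \emph{$P$-orthonormal} if there are projections $q_s \in P$ such that $\la \xi_s a,\xi_t \ra = \delta_{st} \tau(q_s a)$ for all $a \in P$. It is a \emph{basis} if it also generates $H$, and every $P$-orthonormal family extends to a basis. The canonical trace on the commutant of the right action is given, on positive operators and for any basis, by
$$\Tr_P(T) = \sum_s \la T \xi_s,\xi_s \ra \; .$$
We put $\dim(H_P) = \Tr_P(1)$ and call $H$ \emph{right finite} if this number is finite. Right finiteness passes to closures of finite sums and to closures of images under bounded module maps.

A normal unital $^*$-homomorphism $\psi : Q \to pP^n p$ turns $pL^2(P)^{\oplus n}$ into a right finite $Q$-$P$-bimodule, denoted by $H(\psi)$. If $P$ is a II$_1$ factor, all right finite $Q$-$P$-bimodules are of this form. Every statement about right modules has a left version, obtained by passing to the contragredient bimodule.

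We write $Q \prec_H B$ if $H$ contains a non-zero right finite $Q$-$B$-subbimodule. Popa's criterion for this relation is recalled and proven in the Appendix (Theorem \ref{thm.popa}). Observe that
\begin{equation}\label{eq.type}
Q \not\prec_H B \quad\text{whenever $Q$ contains a II$_1$ factor and $B$ is of type I.}
\end{equation}
Indeed, the commutant of $B$ on a non-zero right finite module is a finite von Neumann algebra of type I, and such an algebra contains no II$_1$ factor.

We quote two facts about groups.
\begin{itemize}
\item[(T)] If a sequence of positive definite functions on $\Z^2 \rtimes \SL(2,\Z)$ tends to $1$ pointwise, it does so uniformly on $\Z^2$. This is the relative property (T) of Kazhdan and Margulis, see \cite[Section 4.2]{BHV} and \cite{J}.
\item[(H)] There is a sequence of normalized positive definite functions $\varphi_s \in c_0(\SL(2,\Q))$ tending to $1$ pointwise. This is the Haagerup property, see \cite[Section 5]{GHW}.
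\end{itemize}

\section*{A twisted Bernoulli crossed product}

Put $I = \Q^2$ and let $\Gamma$ be the group of affine transformations $g$ of $I$ whose linear part $\dot g$ has determinant $1$. We identify $x \in \Q^2$ with the translation by $x$. The formula
$$\Omega(g,h) = \exp\bigl(\ri \det(g(0),gh(0))\bigr)$$
defines a scalar $2$-cocycle on $\Gamma$ that is trivial on $\SL(2,\Q)$. \emph{All crossed products by subgroups of $\Gamma$ are twisted by $\Omega$.} So their canonical unitaries satisfy $u_g u_h = \Omega(g,h) u_{gh}$, and in particular
\begin{equation}\label{eq.weyl}
u_x u_y = \exp(2\ri \det(x,y)) \, u_y u_x \quad\text{for all}\;\; x,y \in \Q^2 \; .
\end{equation}

Let $(A,\tau)$ be the abelian von Neumann algebra generated by independent random variables $(v_i)_{i \in I}$, each equal to $\sqrt{2}$ with probability $1/3$ and to $-1/\sqrt{2}$ with probability $2/3$. Then
\begin{equation}\label{eq.quadratic}
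\tau(v_i) = 0 \quad\text{and}\quad v_i^2 = 1 + c \, v_i \; , \quad\text{where}\;\; c = 1/\sqrt{2} \; .
\end{equation}
The letter $F$ always denotes a finite subset of $I$. The products $v_F = \prod_{i \in F} v_i$ form an orthonormal basis of $L^2(A)$. We put
$$M = A \rtimes \Gamma \quad\text{and}\quad N = \C \rtimes \Gamma \; , \quad\text{where}\;\; u_g v_i u_g^* = v_{gi} \; .$$
The group $\Gamma$ is ICC and every $F \neq \emptyset$ has an infinite orbit. So $N' \cap M = \C 1$, and both $N$ and $M$ are II$_1$ factors. For an integer $m \geq 1$, the algebra $R_m = \C \rtimes m\Z^2$ is a II$_1$ factor as well, by \eqref{eq.weyl} and the irrationality of $\pi$.

Finally, write $\Gamma_F = \{g \in \Gamma \mid gF = F\}$ and $N_F = \C \rtimes \Gamma_F$.

\begin{lemma}\label{lem.group}
The following hold.
\begin{enumerate}
\item If $|F| = 1$, then $N_F$ contains a II$_1$ factor. If $|F| \geq 2$, then $N_F$ is of type I.
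\item All finite dimensional unitary representations of $\Gamma$ are trivial.
\item A permutation $f$ of $I$ satisfying $f \Gamma f^{-1} \subset \Gamma$ is affine.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Conjugating by a translation, we may assume that $F$ has barycenter $0$. Then $\Gamma_F < \SL(2,\Q)$ and $N_F$ is the untwisted group von Neumann algebra of $\Gamma_F$. If $F = \{0\}$, this group contains a non-abelian free group. If $F$ spans $\Q^2$, it is finite. If $F$ spans a line, $\Gamma_F$ acts on this line by $\pm 1$. In a suitable basis it then consists of matrices $\pm \bigl(\begin{smallmatrix} 1 & * \\ 0 & 1\end{smallmatrix}\bigr)$, so it is abelian.

2. Let $\rho$ be such a representation. An elementary matrix $g \in \SL(2,\Q)$ is conjugate to $g^{r^2}$ for every integer $r \geq 1$. Taking $r = 2$ shows that the eigenvalues of $\rho(g)$ are roots of unity. Taking for $r$ a common multiple of their orders gives $\rho(g) = 1$. So the kernel of $\rho$ contains $\SL(2,\Q)$. Being normal, it contains all point reflections $\sigma_i : j \mapsto 2i - j$, and hence all translations $\sigma_i \sigma_0$.

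3. The point reflections are the only elements of order $2$ in $\Gamma$. So $f \sigma_i f^{-1} = \sigma_{f(i)}$, which means that $f(2i-j) = 2f(i) - f(j)$ for all $i,j$. It follows that $f - f(0)$ is additive, and thus $\Q$-linear.
\end{proof}

\section{Statement of the main result}

\begin{theorem}[Vaes, \cite{V1,V2}]\label{thm.main}
Let $M$ be the II$_1$ factor defined above. Every bifinite $M$-$M$-bimodule is a direct sum of finitely many copies of $L^2(M)$.

Consequently, all automorphisms of $M$ are inner, the fundamental group of $M$ is $\{1\}$, and every finite index subfactor $P \subset M$ is isomorphic with $1 \ot P \subset \M_n(\C) \ot P$ for some $n$. If moreover $P$ is irreducible, then $P = M$.
\end{theorem}

{\bf Organization of the proof.} In Section \ref{sec.locate}, we construct the subspace $K$ of a bifinite bimodule. In Section \ref{sec.projections}, we show that the operators $C_{ij}$ on $K$ are commuting projections. In Section \ref{sec.proof}, we use them to produce a central vector.

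\section{Popa's deformation arguments and the position of $N$}\label{sec.locate}

The purpose of this section is to prove the following.

\begin{proposition}\label{prop.K}
Every bifinite $M$-$M$-bimodule $H$ contains a bifinite $N$-$N$-subbimodule $K$ such that
\begin{equation}\label{eq.orth}
\la \xi a,\eta \ra = \tau(a) \la \xi,\eta \ra = \la a \xi,\eta \ra \quad\text{for all}\;\; a \in A, \; \xi,\eta \in K \; ,
\end{equation}
and such that $H = \bigoplus_F K v_F = \bigoplus_F v_F K$.
\end{proposition}

The proof comes at the end of the section. Until then, $B$ stands for either $\C$ or $A$, and $P = B \rtimes \Gamma$. We call a subgroup of $\Gamma$ \emph{small} if it contains no non-zero translation. For instance, $\Gamma_F$ is small when $F \neq \emptyset$.

\begin{lemma}\label{lem.wander}
Let $\Lambda < \Gamma$ and $P_0 = B \rtimes \Lambda$. Let $H$ be a $Q$-$P$-bimodule and $L \subset H$ a $Q$-$P_0$-subbimodule such that $L u_g \perp L$ for all $g \notin \Lambda$. Then $\dim(L_{P_0}) \leq \dim(H_P)$. If $Q \not\prec_L P_0$, then $L$ is orthogonal to every right finite $Q$-$P$-subbimodule of $H$.
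\end{lemma}
\begin{proof}
We have $\la \xi a,\eta \ra = \la \xi E_{P_0}(a),\eta \ra$ for all $\xi,\eta \in L$ and $a \in P$. So a basis of $L$ over $P_0$ is $P$-orthonormal. If $T$ is the projection onto a $Q$-$P$-subbimodule and $T_0$ its compression to $L$, it follows that $\Tr_{P_0}(T_0) \leq \Tr_P(T)$. The case $T = 1$ is the first statement. If $\Tr_P(T) < \infty$, the spectral projections $1_{[\eps,1]}(T_0)$, $\eps > 0$, define right finite $Q$-$P_0$-subbimodules of $L$. When $Q \not\prec_L P_0$, they all vanish and $T_0 = 0$.
\end{proof}

\begin{corollary}\label{cor.commutant}
Let $D = L^\infty(Y^I)$ for a standard probability space $Y$ and put $\Ptil = (B \ovt D) \rtimes \Gamma$. Suppose that $\theta : Q \to qP^n q$ satisfies $Q \not\prec_{H(\theta)} B \rtimes \Lambda$ for all small $\Lambda$. Then $\theta(Q)' \cap q \Ptil^n q \subset P^n$.
\end{corollary}
\begin{proof}
Choose an orthonormal basis of $L^2(Y)$ containing $1$. Its finite tensor products form an orthonormal basis of $L^2(D)$ that is permuted by $\Gamma$. A basis vector $d \neq 1$ has a finite non-empty support, and hence a small stabilizer. Multiplication identifies $H(\theta) \ot L^2(D)$ with $qL^2(\Ptil)^{\oplus n}$, the $Q$-$P$-bimodule structure being
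$$a \, (\xi \ot d) \, b u_g = \theta(a) \xi b u_g \ot g^{-1} d \qquad (a \in Q, \; b \in B, \; g \in \Gamma) \; .$$
If $z \in q\Ptil^n q$ commutes with $\theta(Q)$, the closure of $z H(\theta)$ is a right finite $Q$-$P$-subbimodule. By Lemma \ref{lem.wander}, it is orthogonal to $H(\theta) \ot d$ for all $d \neq 1$. So $z H(\theta) \subset H(\theta)$. Applying $z$ to the columns of $q$, we get $z \in P^n$.
\end{proof}

In the next two lemmas, $H = H(\psi)$ is a non-zero right finite $N$-$M$-bimodule, with $\psi : N \to pM^n p$. Let $(\Phi_s)$ be a sequence of completely positive maps on $M$, or on a tracial von Neumann algebra containing $M$, that tends to the identity pointwise in $\|\cdot\|_2$. The functions $g \mapsto \tau\bigl(\Phi_s(\psi(u_g)) \psi(u_g)^*\bigr)$ are positive definite on $\Gamma$, because the cocycle cancels. So (T) gives
\begin{equation}\label{eq.rigid}
\tau\bigl(\Phi_s(\psi(u_x)) \, \psi(u_x)^*\bigr) \to \tau(p) \quad\text{uniformly in}\;\; x \in \Z^2 \; .
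\end{equation}

\begin{lemma}\label{lem.small}
We have $R_m \not\prec_H B \rtimes \Lambda$ for every $m$ and every small subgroup $\Lambda$.
\end{lemma}
\begin{proof}
For $x \in \Z^2$, define a probability measure on $\Gamma$ by
$$\mu_x(g) = \tau(p)^{-1} \|E_A(\psi(u_x) u_g^*)\|_2^2 \; .$$
Take $\varphi_s$ as in (H) and apply \eqref{eq.rigid} to the multipliers $\Phi_s(a u_g) = \varphi_s(\dot g) a u_g$. We find that $\sum_g \varphi_s(\dot g) \mu_x(g) \to 1$ uniformly in $x$. Given $\eps > 0$ and taking $s$ large, the finite set $S \subset \SL(2,\Q)$ on which $|\varphi_s| \geq 1/2$ therefore satisfies
$$\mu_x(\{g \mid \dot g \notin S\}) < \eps \quad\text{for all}\;\; x \in \Z^2 \; .$$
By \eqref{eq.type}, $R_m \not\prec_H A$. So Theorem \ref{thm.popa} provides a sequence $x_r \in m\Z^2$ such that $\mu_{x_r} \to 0$ pointwise. Fix $g,h \in \Gamma$. Since $\Lambda$ is small, at most $|S|$ elements of $g^{-1} \Lambda h^{-1}$ have their linear part in $S$. As $\eps$ was arbitrary,
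$$\|E_{A \rtimes \Lambda}(u_g \psi(u_{x_r}) u_h)\|_2^2 = \tau(p) \, \mu_{x_r}(g^{-1} \Lambda h^{-1}) \to 0 \; .$$
By $A$-bimodularity and density, the same holds with arbitrary elements of $M$ in place of $u_g,u_h$, and then also with $E_{B \rtimes \Lambda}$ in place of $E_{A \rtimes \Lambda}$. Theorem \ref{thm.popa} gives the conclusion.
\end{proof}

The next proof is Popa's malleability argument \cite[Section 4]{P1}, carried out with the rotations of a circle.

\begin{lemma}\label{lem.malleable}
We have $R_1 \prec_H N$.
\end{lemma}
\begin{proof}
Put $\T = \R/\Z$ and $\Mtil = L^\infty(\T^I) \rtimes \Gamma$. We view $M \subset \Mtil$, with $v_i = \sqrt{2}$ exactly when the $i$-th coordinate lies in the arc $U = [-1/6,1/6]$. Rotating all coordinates by $t$ defines an automorphism $\al_t$ of $\Mtil$ that fixes the $u_g$. Changing the sign of all coordinates similarly defines an automorphism $\be$. It is the identity on $M$ and satisfies $\be \al_t = \al_{-t} \be$.

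The arcs $U$ and $U + 2/9$ are independent, since their intersection has length $1/9$. Parametrizing each of the four arcs that they cut out by $[0,1]$, we identify $\T$ with a product probability space $\{0,1\} \times \{0,1\} \times [0,1]$, whose first two coordinates are the indicator functions of $U$ and $U + 2/9$. Let $Y$ be the product of the last two factors, $D = L^\infty(Y^I)$ and $M_D = D \rtimes \Gamma$. Then
$$\Mtil = (A \ovt D) \rtimes \Gamma \quad\text{and}\quad \al_{2/9}(M) \subset M_D \; .$$

Call $t$ \emph{good} if there is a non-zero $w \in p \Mtil^n \al_t(p)$ such that
$$\psi(a) w = w \, \al_t(\psi(a)) \quad\text{for all}\;\; a \in R_1 \; .$$
Every $t$ close to $0$ is good. Indeed, by \eqref{eq.rigid} the elements $\psi(u_x) \al_t(\psi(u_x))^*$, $x \in \Z^2$, then all have a trace with real part at least $\tau(p)/2$. The element of minimal $\|\cdot\|_2$ in their closed convex hull serves as $w$.

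If $t$ is good, then so is $2t$. To see this, note that $ww^*$ commutes with $\psi(R_1)$. By Lemma \ref{lem.small} and Corollary \ref{cor.commutant}, it belongs to $M^n$ and is thus fixed by $\be$. The element $w' = \al_t(\be(w)^* w)$ satisfies $\psi(a) w' = w' \al_{2t}(\psi(a))$, and
$$\|w'\|_2^2 = \tau(\be(ww^*) \, ww^*) = \|ww^*\|_2^2 > 0 \; .$$

So $t = 2/9$ is good. Take a corresponding $w$ and suppose that $R_1 \not\prec_H N$. Theorem \ref{thm.popa} gives unitaries $z_r \in \psi(R_1)$ with $\|E_N(a z_r b)\|_2 \to 0$ for all $a,b \in M$. Whenever $a,b \in A$ and $a',b' \in M_D$, we have $E_{M_D}(a' a z_r b b') = a' E_N(a z_r b) b'$. By density, $\|E_{M_D}(w^* z_r w)\|_2 \to 0$. This is absurd, because
$$E_{M_D}(w^* z_r w) = E_{M_D}(w^* w) \, \al_{2/9}(z_r)$$
has the constant norm $\|E_{M_D}(w^* w)\|_2 > 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.K}]
Write $H = H(\psi)$. Let $\cS$ be the set of subspaces of $H$ that are right finite $R_m$-$N$-subbimodules for some $m$. This set is directed under inclusion. It is stable under left multiplication by $u_g$, because $u_g R_m u_g^*$ contains some $R_{m'}$. So the closure $K$ of the union of $\cS$ is an $N$-$N$-subbimodule.

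{\bf Step 1, the first equality in \eqref{eq.orth}.} We may assume that $\xi,\eta$ belong to one $K_0 \in \cS$. Write $K_0 \cong H(\theta)$ with $\theta : R_m \to qN^k q$. Let $w$ be the matrix over $L^2(M)$ whose columns are the images in $H$ of the columns of $q$. The isometry $H(\theta) \to H$ is then left multiplication by $w$, and
$$w = wq \; , \quad E_N(w^* w) = q \; , \quad \psi(b) w = w \theta(b) \quad\text{for all}\;\; b \in R_m \; .$$
The spectral projections of $w^* w \in L^1(qM^k q)$ commute with $\theta(R_m)$. By Lemma \ref{lem.small} and Corollary \ref{cor.commutant}, with $B = \C$ and $D = A$, they belong to $N^k$. Hence $w^* w = E_N(w^* w) = q$. For $\xi,\eta \in H(\theta)$ and $a \in A$, we get $\la w \xi a, w \eta \ra = \la \xi a,\eta \ra = \tau(a) \la \xi,\eta \ra$, as required.

{\bf Step 2, the right decomposition.} By Step 1, the subspaces $K v_F$ are closed and mutually orthogonal. Their sum is an $N$-$M$-subbimodule. Its orthogonal complement contains no non-zero member of $\cS$, so it vanishes by Lemma \ref{lem.malleable}. Step 1 also shows that a basis of $K$ over $N$ is $M$-orthonormal, so that $\dim(K_N) \leq \dim(H_M) < \infty$.

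{\bf Step 3, comparing left and right.} By symmetry, there is a left finite $N$-$N$-subbimodule $K'$ that satisfies the second equality in \eqref{eq.orth} and $H = \bigoplus_F v_F K'$. Let $T$ and $z_F$ be the projections onto $K'$ and $K v_F$. They belong to the commutant of the left $N$-action, whose canonical trace satisfies
$$\sum_F \Tr(z_F T z_F) = \Tr(T) < \infty \; .$$
Right multiplication by $u_g$ is a unitary in the same commutant. It commutes with $T$ and conjugates $z_F$ to $z_{g^{-1}F}$. So the summands are constant on $\Gamma$-orbits, and therefore zero for $F \neq \emptyset$. This means that $K' \subset K$. By symmetry again, $K = K'$.
\end{proof}

\section{Bifinite bimodules and commuting projections}\label{sec.projections}

We fix a bifinite $M$-$M$-bimodule $H$ and take $K \subset H$ as in Proposition \ref{prop.K}. For $i,j \in I$, define
$$K_{ij} = \{\xi \in K \mid v_i \xi = \xi v_j\} \; .$$

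\begin{proposition}\label{prop.magic}
We have $K = \bigoplus_j K_{ij}$ for every $i$, and $K = \bigoplus_i K_{ij}$ for every $j$. The orthogonal projections of $K$ onto the subspaces $K_{ij}$ all commute.
\end{proposition}
\begin{proof}
For $a,b \in A$, denote by $C(a,b)$ the compression to $K$ of the operator $\xi \mapsto a \xi b$. It is self-adjoint when $a$ and $b$ are. Put $C_{ij} = C(v_i,v_j)$.

Since $v_i$ is invertible and commutes with $N_{\{i\}}$, the space $v_i K$ is a right finite $N_{\{i\}}$-$N$-subbimodule. It is orthogonal to $K$ by \eqref{eq.orth}. It is also orthogonal to $L = K v_F$ when $|F| \geq 2$. Indeed, $L u_g = K v_{g^{-1}F}$ is orthogonal to $L$ for $g \notin \Gamma_F$, while $N_{\{i\}} \not\prec_L N_F$ by \eqref{eq.type} and Lemma \ref{lem.group}. So Lemma \ref{lem.wander} applies.

We have shown that $v_i K \subset \bigoplus_j K v_j$. By symmetry, $K v_j \subset \bigoplus_i v_i K$. Computing the components by means of \eqref{eq.orth}, we obtain the orthogonal expansions
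\begin{equation}\label{eq.expand}
v_i \xi = \sum_j (C_{ij} \xi) v_j \quad\text{and}\quad \xi v_j = \sum_i v_i (C_{ij} \xi) \quad\text{for all}\;\; \xi \in K \; .
\end{equation}
Inserting the first one on both sides of $\la (v_i \xi) a, v_k \eta \ra$ gives, in the weak sense,
\begin{equation}\label{eq.product}
C(v_k v_i,a) = \sum_{r,s \in I} \tau(v_r a v_s) \, C_{ks} C_{ir} \quad\text{for all}\;\; a \in A \; .
\end{equation}

First take $k = i$ and $a = v_j$. By \eqref{eq.quadratic} and \eqref{eq.orth}, the left hand side equals $c \, C_{ij}$. On the right, only $r = s = j$ contributes, with coefficient $\tau(v_j^3) = c$. As $c \neq 0$, we conclude that $C_{ij}$ is a projection. Taking norms in \eqref{eq.expand} now gives $\sum_j C_{ij} = 1 = \sum_i C_{ij}$. In particular, distinct entries in one row or one column are orthogonal. By \eqref{eq.expand}, the range of $C_{ij}$ is $K_{ij}$.

Next take $k \neq i$ and $a = v_j v_l$ with $l \neq j$. Only the terms with $\{r,s\} = \{j,l\}$ contribute to \eqref{eq.product}. So the operator
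$$S = C_{kl} C_{ij} + C_{kj} C_{il}$$
equals $C(v_k v_i, v_j v_l)$ and is self-adjoint. Since $C_{il} C_{ij} = 0 = C_{kj} C_{ij}$, we get
$$C_{kl} C_{ij} = S C_{ij} = S^* C_{ij} = C_{ij} C_{kl} C_{ij} \; .$$
The right hand side is self-adjoint, so that $C_{ij}$ and $C_{kl}$ commute.
\end{proof}

\section{Proof of the main theorem}\label{sec.proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
It suffices to find a non-zero $M$-central vector in every non-zero bifinite $M$-$M$-bimodule $H$. By uniqueness of the trace, such a vector generates a copy of $L^2(M)$. Splitting off this copy lowers the right dimension by $1$, and we can repeat the argument.

Keep the notations of Section \ref{sec.projections}. For a permutation $f$ of $I$, put $K_f = \bigcap_i K_{i,f(i)}$. These spaces are mutually orthogonal and, for all $g,h \in \Gamma$,
\begin{equation}\label{eq.equivariant}
u_g K_{ij} u_h^* = K_{gi,hj} \quad\text{and}\quad u_g K_f u_h^* = K_{hfg^{-1}} \; .
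\end{equation}
Call a closed subspace $L \subset K$ \emph{wandering} if $L u_h \perp L$ for all $h \neq e$. By Lemma \ref{lem.wander} with $P_0 = \C$, a wandering subspace has linear dimension at most $\dim(K_N) < \infty$.

{\bf Step 1. Some $K_f$ is non-zero and finite dimensional.} Fix non-collinear points $j_1,j_2,j_3 \in I$. By Proposition \ref{prop.magic}, there are $i_1,i_2,i_3$ such that
$$L = K_{i_1 j_1} \cap K_{i_2 j_2} \cap K_{i_3 j_3} \neq \{0\} \; .$$
Every $h \neq e$ moves one of the points $j_1,j_2,j_3$. So $L$ is wandering, and thus finite dimensional. The commuting projections $C_{ij}$ leave $L$ invariant and therefore have a joint eigenvector in $L$. Its eigenvalues form a matrix of zeros and ones, with exactly one $1$ in each row and each column. The corresponding permutation $f$ satisfies $\{0\} \neq K_f \subset L$.

{\bf Step 2. The permutation $f$ belongs to $\Gamma$.} By \eqref{eq.equivariant}, all $K_{fg}$, $g \in \Gamma$, are non-zero. If the cosets $\Gamma f g_1,\ldots,\Gamma f g_r$ are distinct, then $K_{fg_1} \oplus \cdots \oplus K_{fg_r}$ is wandering. So there are only finitely many cosets $\Gamma f g$. The group $\Gamma$ permutes them by right multiplication, and does so trivially by part 2 of Lemma \ref{lem.group}. This says that $f \Gamma f^{-1} \subset \Gamma$. By part 3 of the same lemma, $f$ is affine. Let $\Delta \in \Q$ be the determinant of its linear part.

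By \eqref{eq.equivariant}, the formula $\rho(g) \xi = u_g \xi u_{fgf^{-1}}^*$ defines unitaries on $K_f$. For the standard basis $x,y$ of $\Q^2$, relation \eqref{eq.weyl} gives
$$\rho(x) \rho(y) = \exp(2\ri(1-\Delta)) \, \rho(y) \rho(x) \; .$$
Taking determinants, we see that the rational number $(1-\Delta) \dim K_f$ belongs to $\pi \Z$. So $\Delta = 1$ and $f \in \Gamma$.

{\bf Step 3. Central vectors.} We now know that $K_\id = K_f u_f$ is non-zero and finite dimensional. By definition, its vectors commute with all $v_i$. The representation $\xi \mapsto u_g \xi u_g^*$ of $\Gamma$ on $K_\id$ is trivial by Lemma \ref{lem.group}, so they also commute with all $u_g$. They are thus $M$-central, which proves the first statement of the theorem.

{\bf Step 4. The consequences.} If $\psi : M \to M^t$ is an isomorphism, $H(\psi)$ is an irreducible bifinite bimodule of right dimension $t$. So $H(\psi) \cong L^2(M)$, meaning that $t = 1$ and that $\psi$ is inner.

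Let $P \subset M$ be a finite index subfactor with basic construction $M_1$. The $M$-$M$-bimodule $L^2(M_1)$ is a direct sum of $[M:P]$ copies of $L^2(M)$, and its space of central vectors is $M' \cap M_1$. So $M' \cap M_1$ has dimension $[M:P]$ and generates the factor $M_1$ together with $M$. It follows that $M' \cap M_1 \cong \M_n(\C)$ with $n^2 = [M:P]$. The algebra $P' \cap M$ is anti-isomorphic with $M' \cap M_1$. Together with $P$, it thus generates a copy of $\M_n(\C) \ot P$ inside $M$. This copy contains $P$ with index $n^2$, so it equals $M$. Finally, $P' \cap M = \C 1$ forces $n = 1$.
\end{proof}

\section{Appendix. Popa's intertwining criterion}

We used the following form of \cite[Theorem 2.1 and Corollary 2.3]{P1}. The proof is Popa's.

\begin{theorem}\label{thm.popa}
Let $B \subset (P,\tau)$ be a von Neumann subalgebra, $\psi : Q \to pP^n p$ a normal unital $^*$-homomorphism and $\cG$ a group of unitaries generating $Q$. Then $Q \not\prec_{H(\psi)} B$ if and only if there is a sequence $z_r \in \psi(\cG)$ such that
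$$\|E_B(a z_r b)\|_2 \to 0 \quad\text{for all}\;\; a,b \in P \; .$$
\end{theorem}

This convergence then holds for all $a,b \in P^n$. It is enough to check it for $a,b$ in a $\|\cdot\|_2$-dense subspace of $P$.

\begin{proof}
Let $e_B$ be the projection of $L^2(P)^{\oplus n}$ onto $L^2(B)^{\oplus n}$. We work in the Hilbert space $L^2(\Tr_B)$ associated with the commutant of the right $B$-action. The operators $a e_B b$, $a,b \in P^n$, span a dense subspace, and for $z \in P^n$,
$$\Tr_B\bigl(z (a e_B b) z^* (a' e_B b')\bigr) = \tau\bigl(E_B(b z^* a') \, E_B(b' z a)\bigr) \; .$$
If the sequence $(z_r)$ exists, it follows that $z_r T z_r^* \to 0$ weakly for every $T \in L^2(\Tr_B)$. The projection $T$ onto a right finite $Q$-$B$-subbimodule of $H(\psi)$ satisfies $z_r T z_r^* = T$, so it is zero.

If there is no such sequence, separability yields $\eps > 0$ and a finite set $\cF \subset P$ such that $\sum_{a,b \in \cF} \|E_B(a^* z b)\|_2^2 \geq \eps$ for all $z \in \psi(\cG)$. With $S = \sum_{a \in \cF} a e_B a^*$, this reads $\Tr_B(z S z^* S) \geq \eps$. The element $T$ of minimal norm in the closed convex hull of $\{z S z^* \mid z \in \psi(\cG)\}$ is therefore non-zero. It is positive, satisfies $T = pTp$ and, by uniqueness, commutes with $\psi(\cG)$. For small $\delta > 0$, the range of $1_{[\delta,\infty)}(T)$ is a non-zero right finite $Q$-$B$-subbimodule of $H(\psi)$.
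\end{proof}

\end{document}
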